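\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bk}{\bar\kappa}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}

\title[Exact expansions for perturbations of composition operators]{Exact expansions for perturbations of composition operators, with two arithmetic applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the leading eigenvalue of the perturbed composition operators of Bettin and Drappeau as a convergent series, for complex Lipschitz weights which need not be uniformly small. This gives exact formulas for the growth rates of the moments of the Thue--Morse polynomials and of the Stern sequence. Their two-term estimates become expansions to all orders, with an asymptotic formula for every remainder. After Mittag-Leffler summation, the formulas hold for moments of any real positive order, and in the Thue--Morse case we show that the summation cannot be omitted.
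\end{abstract}

\maketitle

\section{Introduction}

This note deals with operators $f\mapsto f\circ a+\kappa\cdot(f\circ b)$, where the map $a$ has an attracting fixed point, and the weight $\kappa$ is small at this point but not everywhere. With the usual norms, classical perturbation theory~\cite{Kato} does not apply to them. Bettin and Drappeau~\cite{BD} nevertheless found the first correction to the spectral radius, and deduced two-term estimates for two families of growth rates. They left open the determination of the subsequent terms, and the passage from the spectral radius to an eigenvalue.

We settle both points, by means of norms adapted to the interaction of $a$, $b$ and $\kappa$. We first state the arithmetic consequences.

\subsection{Moments of a Thue--Morse generating function}

For real $k>0$, let
$$ M_k(n)=\int_0^1\prod_{0\le r<n}\big|1-\e^{2\pi i2^rx}\big|^{2k}\,\dd x,\qquad \varrho_k=\lim_{n\to\infty}M_k(n)^{1/n}. $$
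The constant $\varrho_{1/2}$ occurs in work of Fouvry and Mauduit~\cite{FM} on sums of digits, and the associated transfer operators are studied in~\cite{CV}. For integer $k$, Mauduit, Montgomery and Rivat~\cite{MMR} conjectured that $\varrho_k=\frac123^k(1+O(k^{-2}))$. The best estimate we know of is \cite[Theorem~1]{BD}, namely
$$ \varrho_k=\tfrac123^k\big(1+\omega_1^{2k}+O(0.506^{2k})\big), $$
with $\omega_1$ defined below. Following~\cite{BD}, for $x\in[0,1]$ we put
\begin{equation}\label{eq:data-TM}
a(x)=1-\frac x2,\qquad b(x)=\frac x2,\qquad \xi(x)=\prod_{j\ge0}\frac{\sin(\frac\pi2a^jbx)}{\sin(\frac\pi2a^{j+1}x)},
\end{equation}
where juxtaposition denotes composition. Let
$$ \omega_n=\prod_{0\le i<n}\xi\big(\tfrac45-\tfrac2{15}(-\tfrac14)^i\big). $$
We have $\omega_1\approx0.6027$, $\omega_2\approx0.4724$, $\omega_3\approx0.3477$, and $\omega_{n+1}/\omega_n\to\sqrt5/3$. Let $\lambda_n(k)$ be given by the explicit recursion~\eqref{eq:rec} below, with $\kappa=\xi^{2k}$. Thus $\lambda_0(k)=1$,
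$$ \lambda_1(k)=\omega_1^{2k},\qquad \lambda_2(k)=\omega_1^{2k}\sum_{j\ge0}\Big(\xi\big(\tfrac23-\tfrac13(-\tfrac12)^j\big)^{2k}-\omega_1^{2k}\Big). $$

\begin{theorem}\label{th:TM}
\begin{enumerate}[(i)]
\item For all real $k\ge6$, we have the absolutely convergent expansion
$$ \varrho_k=\tfrac123^k\sum_{n\ge0}\lambda_n(k). $$
\item For each $N\ge1$, we have $\lambda_N(k)\sim\omega_N^{2k}$ as $k\to\infty$, and for some $\eps_N>0$,
$$ \varrho_k=\tfrac123^k\Big(\sum_{n<N}\lambda_n(k)+\omega_N^{2k}\big(1+O_N(\e^{-\eps_Nk})\big)\Big). $$
\item For all real $k>0$, we have
$$ \varrho_k=\tfrac123^k\lim_{\delta\to0^+}\sum_{n\ge0}\frac{\lambda_n(k)}{\Gamma(1+\delta n)}. $$
\item The series $\sum_n\lambda_n(k)$ diverges for all small enough $k>0$.
\end{enumerate}
\end{theorem}

The case $N=2$ shows that $0.506$ can be replaced by $\omega_2$, and by no smaller number. Note that $\lambda_2(k)$ already contains infinitely many exponentials larger than $\omega_1^{4k}$, which is why the terms of the expansion are themselves series.

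\subsection{Moments of the Stern sequence}

Let $s(1)=1$, $s(2n)=s(n)$ and $s(2n+1)=s(n)+s(n+1)$. For real $k>0$, put
$$ \widetilde M_k(N)=\sum_{2^N<n\le2^{N+1}}s(n)^k,\qquad \sigma_k=\lim_{N\to\infty}\widetilde M_k(N)^{1/N}. $$
Let $\phi=\frac{1+\sqrt5}2$. Improving on bounds of Kesseb\"ohmer and Stratmann~\cite{KS} for the pressure of the Farey map, \cite[Theorem~2]{BD} states that for integer $k$,
$$ \sigma_k=\phi^k\big(1+(2/\sqrt5)^k+O(0.837^k)\big). $$
The relevant maps, again taken from~\cite{BD}, are now
\begin{equation}\label{eq:data-stern}
a(x)=\frac1{1+x},\qquad b(x)=\frac x{1+x},\qquad \xi(x)=\frac{1+\phi x}{\phi+x}.
\end{equation}
In this case we define $\omega_0=1$, $\omega_1=2/\sqrt5$ and $\phi^4\omega_{n+1}=2\phi^2\omega_n+\omega_{n-1}$. We let $\lambda_n(k)$ be given by~\eqref{eq:rec} with $\kappa=\xi^k$.

\begin{theorem}\label{th:stern}
\begin{enumerate}[(i)]
\item For all real $k\ge41$, we have $\sigma_k=\phi^k\sum_{n\ge0}\lambda_n(k)$, and the series converges absolutely.
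\item For each $N\ge1$, we have $\lambda_N(k)\sim\omega_N^k$ as $k\to\infty$, and for some $\eps_N>0$,
$$ \sigma_k=\phi^k\Big(\sum_{n<N}\lambda_n(k)+\omega_N^k\big(1+O_N(\e^{-\eps_Nk})\big)\Big). $$
\item For all real $k>0$, we have
$$ \sigma_k=\phi^k\lim_{\delta\to0^+}\sum_{n\ge0}\frac{\lambda_n(k)}{\Gamma(1+\delta n)}. $$
\end{enumerate}
\end{theorem}

The optimal replacement for $0.837$ is therefore $\omega_2=3/(\phi\sqrt5)=0.8291\dotsb$. For $N=3$ we obtain
$$ \frac{\sigma_k}{\phi^k}=1+\Big(\frac2{\sqrt5}\Big)^k+\Big(\frac45\Big)^k\sum_{j\ge1}\Big(\Big(1+\frac{(-1)^j}{4\phi^{2j}}\Big)^k-1\Big)+(1+o(1))(3-\sqrt5)^k. $$
We do not determine the exact range of ordinary convergence in either theorem. Below the thresholds $6$ and $41$, the formulas are proved only in the form~(iii).

\subsection{Perturbations of composition operators}

Let $(X,d)$ be a metric space with $d\le1$, and let $\cB$ be the Banach space of Lipschitz functions $X\to\C$. Let $\kappa\in\cB$, and let $a,b:X\to X$. We assume that $a$ fixes a point $x_0$, and that for some $\alpha\ge1$,
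\begin{equation}\label{eq:hyp-ab}
\Lip(b)\le1,\qquad \sum_{j\ge0}\Lip(a^j)\le\alpha.
\end{equation}
Define operators on $\cB$ by
$$ Af=f\circ a,\qquad Kf=\kappa\cdot(f\circ b),\qquad T=A+K,\qquad Qf=\sum_{j\ge0}\big(f\circ a^j-f(x_0)\big). $$
Starting from $\lambda_0=1$ and $h_0=\1$, put
\begin{equation}\label{eq:rec}
\lambda_n=(Kh_{n-1})(x_0),\qquad h_n=Q\Big[Kh_{n-1}-\sum_{1\le\ell<n}\lambda_\ell h_{n-\ell}\Big]\qquad(n\ge1).
\end{equation}
These are the Rayleigh--Schr\"odinger coefficients of $A+zK$. They depend only on $a$, $b$ and $\kappa$, and not on the metric.

To measure the size of the perturbation, let $\bk:X\to[0,\infty)$ be a bounded function with
\begin{equation}\label{eq:hyp-k}
|\kappa(x)|\le\bk(x),\qquad |\kappa(x)-\kappa(y)|\le d(x,y)\max(\bk(x),\bk(y)).
\end{equation}
Write $a^\infty x=x_0$. We call $(y_1,\dotsc,y_n)$ a \emph{chain} if each $y_{i+1}$ is of the form $a^jby_i$ with $0\le j\le\infty$, and we set
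$$ W_n(x)=\sup_{\text{chains with }y_1=x}\bk(y_1)\dotsb\bk(y_n),\qquad \theta=\lim_{n\to\infty}\|W_n\|_\infty^{1/n}. $$
The limit exists by submultiplicativity. In both applications $\|\kappa\|_\infty=1$, whereas $\theta$ is exponentially small in $k$.

\begin{theorem}\label{th:main}
Under the conditions~\eqref{eq:hyp-ab} and~\eqref{eq:hyp-k}, we have
\begin{equation}\label{eq:bound}
|\lambda_n|\le(5\alpha)^{n-1}W_n(x_0)\le(5\alpha)^{n-1}\theta^n\qquad(n\ge1).
\end{equation}
If $5\alpha\theta<1$, then $\lambda=\sum_{n\ge0}\lambda_n$ is an algebraically simple eigenvalue of $T$ on $\cB$. Every other point $\mu$ of the spectrum satisfies
$$ |\mu|\le1-\alpha^{-1}+3\theta<1-2\theta\le|\lambda|. $$
If in addition $\kappa\ge0$, then $\lambda=\lim_n\|T^n\1\|_\infty^{1/n}$.
\end{theorem}

The constant $5$ in the condition $5\alpha\theta<1$ cannot be lowered below $4$. Indeed, take $X=\{0,1\}$, $a\equiv0$, $b\equiv1$, $\kappa(0)=-\frac14$, $\kappa(1)=0$ and $\bk=|\kappa|$. Then $\alpha\theta=\frac14$, and $T$ has the double eigenvalue $\frac12$.

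For non-negative weights, the same coefficients determine the spectral radius without any condition on $\theta$.

\begin{theorem}\label{th:sum}
Suppose that $X$ is compact, that $\Lip(a)<1$ and $\Lip(b)\le1$, and that the orbit of $x_0$ under $a$ and $b$ is dense. Let $\kappa\in\cB$ be positive on this orbit, with $\lim_n\|K^n\1\|_\infty^{1/n}<1$. Then
$$ r(z)=\lim_{n\to\infty}\|(A+zK)^n\1\|_\infty^{1/n}\qquad(0\le z\le1) $$
extends holomorphically to a neighbourhood of $[0,1]$, with Taylor series $\sum_n\lambda_nz^n$ at $0$. Moreover $T^n\1\asymp r(1)^n$ uniformly on $X$, and
$$ r(1)=\lim_{\delta\to0^+}\sum_{n\ge0}\frac{\lambda_n}{\Gamma(1+\delta n)}. $$
\end{theorem}

For comparison, \cite[Theorem~3]{BD} assumes $\kappa\ge0$ and evaluates the spectral radius as $1+\kappa_0+O(\eta\kappa_0+\kappa_0^2)$, where $\kappa_0=\kappa(x_0)=\lambda_1$ and $\eta$ is a further small parameter. That result involves no metric, so it is not formally contained in ours. However, some regularity is needed in order to go beyond it. To see this, let $X=\Z_{\ge0}\cup\{\infty\}$, $a(n)=n+1$ and $b(n)=0$, with both maps fixing $x_0=\infty$. Let $\kappa=\kappa_0$ everywhere, except that $\kappa(1)=2\kappa_0$. The hypotheses of~\cite{BD} hold with $\eta\asymp\kappa_0$, and $\lambda_n=0$ for $n\ge2$. Yet the spectral radius $r$ solves $\kappa_0/(r-1)+\kappa_0/r^2=1$, so that $r-1-\kappa_0\sim\kappa_0^2$.

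The recursion~\eqref{eq:rec} is classical~\cite[Ch.~II]{Kato}, and is analogous to the low activity expansion of a lattice gas~\cite{Ruelle}. Alkauskas~\cite{Alk} obtained exact series for the eigenvalues of the Gauss--Kuzmin--Wirsing operator by perturbing around the branch $x\mapsto1/(1+x)$, as we do in Theorem~\ref{th:stern}. For Lipschitz potentials whose Aubry set is of finite type, Leplaideur and Mengue~\cite{LM} determine the exponential rate of the first correction to the pressure at low temperature. Our norms are modelled on the extremal norms of Rota and Strang~\cite{RS}, and play the role of the sub-actions of ergodic optimization~\cite{Bousch}.

\section{Proof of Theorem~\ref{th:main}}

We use a different weighted norm at each order of the expansion. For a bounded function $U\ge0$ on $X$, let $[f]_U$ be the least constant such that
$$ |f(x)-f(y)|\le[f]_U\,d(x,y)\max(U(x),U(y))\qquad(x,y\in X). $$

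\begin{lemma}\label{lem:norm}
Suppose that $U\circ a\le U$, $U\ge U(x_0)$ and $[f]_U<\infty$. Then
$$ [Qf]_U\le\sum_{j\ge0}[A^jf]_U\le\alpha[f]_U. $$
If moreover $f(x_0)=0$, then with $W=\bk\cdot(U\circ b)$ we have
$$ |f|\le[f]_UU,\qquad |Kf|\le[f]_UW,\qquad [Kf]_W\le2[f]_U. $$
\end{lemma}

\begin{proof}
The first claim follows from $[A^jf]_U\le\Lip(a^j)[f]_U$. Taking $y=x_0$ in the definition gives the bound on $|f|$, and hence that on $|Kf|$. For the last bound, we may assume by symmetry that $U(bx)\ge U(by)$. Then
\begin{align*}
|Kf(x)-Kf(y)|&\le|\kappa(x)|\,|f(bx)-f(by)|+|\kappa(x)-\kappa(y)|\,|f(by)|\\
&\le[f]_U\,d(x,y)\big(W(x)+\max(\bk(x),\bk(y))U(by)\big).
\end{align*}
Each of the two terms in the last bracket is at most $\max(W(x),W(y))$.
\end{proof}

Let $U_0=\1$, and for $n\ge1$ let $U_n(x)=\sup_{0\le j\le\infty}W_n(a^jx)$ and $\Omega_n=W_n(x_0)=U_n(x_0)$. Each $U_n$ satisfies the hypotheses of Lemma~\ref{lem:norm}, and
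\begin{equation}\label{eq:U}
\bk\cdot(U_n\circ b)=W_{n+1}\le U_{n+1},\qquad \Omega_\ell U_n\le U_{n+\ell}.
\end{equation}
The last inequality holds because any chain may be followed by a chain starting at $x_0$. It implies $\Omega_n^p\le\Omega_{np}$ for all $p$, whence $\Omega_n\le\theta^n$.

Define $C_0=C_1=1$, and $C_n=2C_{n-1}+\sum_{1\le\ell<n}C_{\ell-1}C_{n-\ell}$ for $n\ge2$. The formal series $C=\sum_{n\ge1}C_nt^n$ satisfies $C=t(1+3C+C^2)$. By induction, its partial sums at $t=\frac15$ are at most $1$, so
\begin{equation}\label{eq:C}
\sum_{n\ge1}C_n5^{-n}\le1.
\end{equation}

\begin{lemma}\label{lem:hn}
For all $n\ge1$, we have
$$ |Kh_{n-1}|\le C_{n-1}\alpha^{n-1}W_n,\qquad [Kh_{n-1}]_{W_n}\le2C_{n-1}\alpha^{n-1},\qquad [h_n]_{U_n}\le C_n\alpha^n. $$
\end{lemma}

\begin{proof}
For $n=1$ we have $Kh_0=\kappa$, $W_1=\bk$ and $[\kappa]_{U_1}\le[\kappa]_{W_1}\le1$, so all three bounds hold. Let $n\ge2$ and argue by induction. Since $h_{n-1}(x_0)=0$, the first two bounds follow from Lemma~\ref{lem:norm}. For $\ell<n$, the first bound gives $|\lambda_\ell|\le C_{\ell-1}\alpha^{\ell-1}\Omega_\ell$. By~\eqref{eq:U}, we deduce
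$$ [\lambda_\ell h_{n-\ell}]_{U_n}\le C_{\ell-1}C_{n-\ell}\alpha^{n-1}. $$
The third bound now follows from~\eqref{eq:rec}, Lemma~\ref{lem:norm} and the definition of $C_n$.
\end{proof}

Since $C_n\le5^n$, this proves~\eqref{eq:bound}. Assume now that $\theta<\vartheta<1/(5\alpha)$, and let
$$ U=\sup_{n\ge0}\vartheta^{-n}U_n. $$
This function is bounded, and satisfies $U\ge U(x_0)=1$, $U\circ a\le U$ and $\bk\cdot(U\circ b)\le\vartheta U$. In particular $[\,\cdot\,]_U$ is equivalent to the Lipschitz seminorm. By Lemma~\ref{lem:hn} and~\eqref{eq:C},
$$ \sum_{n\ge1}[h_n]_U\le\sum_{n\ge1}C_n(\alpha\vartheta)^n\le1,\qquad \sum_{n\ge1}|\lambda_n|\le2\vartheta. $$
Hence $h=\sum_nh_n$ converges absolutely in $\cB$, with $h(x_0)=1$ and $[h]_U\le1$, and $|\lambda-1|\le2\vartheta$. As $(1-A)Qf=f-f(x_0)$, the recursion~\eqref{eq:rec} is equivalent to
\begin{equation}\label{eq:coef}
h_n(x_0)=0,\qquad Ah_n+Kh_{n-1}=\sum_{0\le\ell\le n}\lambda_\ell h_{n-\ell}\qquad(n\ge1).
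\end{equation}
Summing over $n$, we obtain $Th=\lambda h$.

Let $\cB_0=\{f\in\cB:f(x_0)=0\}$. In the decomposition $\cB=\C h\oplus\cB_0$, the operator $T$ is triangular, with diagonal blocks $\lambda$ and
$$ T'f=Af+Kf-(Kf)(x_0)h\qquad(f\in\cB_0). $$
Equip $\cB_0$ with the norm $\|f\|_*=\sum_{j\ge0}[A^jf]_U$. Then $[f]_U\le\|f\|_*\le\alpha[f]_U$ and $\|Af\|_*=\|f\|_*-[f]_U$. Lemma~\ref{lem:norm} gives $[Kf]_U\le2\vartheta[f]_U$ and $|(Kf)(x_0)|\le\vartheta[f]_U$. Therefore
$$ \|T'f\|_*\le\|f\|_*-(1-3\alpha\vartheta)[f]_U\le(1-\alpha^{-1}+3\vartheta)\|f\|_*. $$
Letting $\vartheta\to\theta$ proves the assertions on the spectrum.

Finally, if $\kappa\ge0$, then $\lambda$ is real, hence positive, and $\|T^n\1\|_\infty$ is the norm of $T^n$ on bounded functions. This norm is at least $\lambda^n$, and it is $O(\lambda^n)$ by what precedes. \qed

\section{Proof of Theorem~\ref{th:sum}}

Write $T_z=A+zK$. We first show, by a standard Perron--Frobenius argument, that for $z\in[0,1]$ the number $r=r(z)$ is a simple isolated eigenvalue of $T_z$ on $\cB$, with a positive eigenfunction. For $z=0$ this holds because $A^n$ converges in norm to $f\mapsto f(x_0)\1$. Assume then that $z>0$.

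Choose $q\in(0,1)$ with $\Lip(a)\le q$, and let $\rho(t)$ be the spectral radius of $tA+zK$ on $C(X)$. We have $\rho(1)=r\ge1>\rho(0)$, so by upper semicontinuity $\rho(t)<1$ for small $t$. By H\"older's inequality, $\log\rho(t)$ is a convex function of $\log t$. It follows that $\rho(q)<r$. Expanding $T_z^n$ as a sum over words in $a$ and $b$, we find
$$ \Lip(T_z^nf)\le\|(qA+zK)^n\1\|_\infty\Lip(f)+O_n(\|f\|_\infty). $$
Since the unit ball of $\cB$ is compact in $C(X)$, Hennion's theorem~\cite{Hennion} bounds the essential spectral radius of $T_z$ on $\cB$ by the exponential growth rate of the coefficient of $\Lip(f)$, which is $\rho(q)$. Thus the resolvent $(\mu-T_z)^{-1}$ is meromorphic for $|\mu|>\rho(q)$, and its poles are eigenvalues of finite multiplicity.

For $\mu>r$, the function $(\mu-T_z)^{-1}\1$ is non-negative. Its supremum bounds the norm of the resolvent on $C(X)$ along the whole circle of radius $\mu$, so it tends to infinity as $\mu\to r^+$. Hence $r$ is a pole of $(\mu-T_z)^{-1}\1$, and the leading Laurent coefficient is a non-zero eigenfunction $h\ge0$.

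Any such eigenfunction is positive. Indeed, if $h(x_0)=0$, the equation $T_zh=rh$ forces $h$ to vanish on the dense orbit of $x_0$. So $h(x_0)>0$, and $r^nh(x)\ge h(a^nx)>0$ for large $n$. Comparing $\1$ with $h$ gives $T_z^n\1\asymp r^n$, which excludes a Jordan block at $r$. If $f$ is another real eigenfunction, then $f-\min(f/h)h$ is non-negative and has a zero, so it vanishes identically. Thus $r$ is simple.

By~\cite[Ch.~VII, \S1.3]{Kato}, near each point of $[0,1]$ this eigenvalue and its eigenfunction, normalized by $h(x_0)=1$, continue holomorphically in $z$. For real $z$ the eigenfunction remains real and positive, so the continued eigenvalue equals $r(z)$ on $[0,1]$. Hence $r$ is holomorphic near $[0,1]$. The Taylor coefficients of $r$ and $h$ at $0$ satisfy~\eqref{eq:coef}, so those of $r$ are the $\lambda_n$.

We conclude by Mittag-Leffler's theorem~\cite[Theorem~32 and \S8.10]{Hardy}: if a germ $\sum\lambda_nz^n$ continues analytically along the segment $[0,z]$, then $\sum\lambda_nz^n/\Gamma(1+\delta n)$ tends to the value of the continuation at $z$ as $\delta\to0^+$. \qed

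\section{Proof of Theorem~\ref{th:TM}}

\subsection{Weights of the form $\xi^\tau$}

This subsection serves for both applications. Let $X=[0,1]$, $\xi:X\to[0,1]$ and $\kappa=\bk=\xi^\tau$ with $\tau>0$.

Suppose that $\psi:X\to[-\infty,\infty)$ is strictly increasing, and that for the distance $|\psi(x)-\psi(y)|$, the function $\log\xi$ and the map $b$ are $1$-Lipschitz. We shall apply Theorem~\ref{th:main} with
$$ d(x,y)=\min(1,\tau|\psi(x)-\psi(y)|)\qquad(x\ne y). $$
Then $\Lip(b)\le1$, and~\eqref{eq:hyp-k} holds because $1-\e^{-t}\le\min(1,t)$. If, for the distance $|\psi(x)-\psi(y)|$, the map $a^j$ is $L_j$-Lipschitz and its image has diameter at most $D_j$, then for the metric $d$ we have
\begin{equation}\label{eq:Lip}
\Lip(a^j)\le\max(L_j,\min(1,\tau D_j)).
\end{equation}
This is seen by separating the cases $d(x,y)<1$ and $d(x,y)=1$.

Put $c=a\circ b$, $V_n(x)=\prod_{0\le i<n}\xi(c^ix)$ and $\omega_n=V_n(x_0)$. We write $u\simeq v$ if $u=v(1+O(\e^{-\eps\tau}))$ for some $\eps>0$ as $\tau\to\infty$, all other parameters being fixed.

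\begin{lemma}\label{lem:size}
Suppose that $a$ is strictly decreasing, with $|a^2x-x_0|<|x-x_0|$ for $x\ne x_0$. Suppose that $b$ and all the $V_n$, $n\ge1$, are strictly increasing, and that $b(1)<x_0$. Then $W_n=V_n^\tau$. If moreover $\alpha\ll\tau$ for large $\tau$, then for all $N\ge1$,
$$ \lambda_N\simeq\sum_{n\ge N}\lambda_n\simeq\omega_N^\tau. $$
\end{lemma}

\begin{proof}
The points $a^jbx$ lie below $x_0$ for even $j$. For odd $j$ they lie above $x_0$ and decrease strictly. Hence
\begin{equation}\label{eq:order}
a^jbx\le a^3bx<cx\qquad(0\le j\le\infty,\ j\ne1).
\end{equation}
By induction on $n$, it follows that $W_n=V_n^\tau$ and $U_n(bx)=V_n(cx)^\tau$.

We claim that $h_n(bx)\simeq V_n(cx)^\tau$ for each $x$ and $n$. This is clear for $n=0$. Let $n\ge1$ and $f=Kh_{n-1}$. By Lemma~\ref{lem:hn} and~\eqref{eq:order},
$$ (Qf)(bx)=f(cx)+O_n\big(\alpha^nV_n(a^3bx)^\tau\big). $$
The induction hypothesis at $cx$ gives $f(cx)\simeq V_n(cx)^\tau$, and the error term is exponentially smaller. For $1\le\ell<n$, Lemmas~\ref{lem:norm} and~\ref{lem:hn} give
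$$ |\lambda_\ell\,(Qh_{n-\ell})(bx)|\ll_n\alpha^n\big(V_\ell(x_0)V_{n-\ell}(cx)\big)^\tau. $$
These terms are also exponentially smaller, because $V_n(cx)=V_\ell(c^{n-\ell+1}x)V_{n-\ell}(cx)$ and $c^{n-\ell+1}x>x_0$. The claim follows from~\eqref{eq:rec}. In particular $\lambda_N=\kappa(x_0)h_{N-1}(bx_0)\simeq\omega_N^\tau$.

Since $c$ is decreasing and takes values above $x_0$, we have $c^nx_0\le cx_0<1$. Thus $\omega_{n+1}/\omega_n\le\xi(cx_0)<1$, and~\eqref{eq:bound} yields $\sum_{n>N}|\lambda_n|\ll(5\alpha)^N\xi(cx_0)^\tau\omega_N^\tau$ for large $\tau$.
\end{proof}

\subsection{The expansion}

Let now $a,b,\xi$ be given by~\eqref{eq:data-TM}, and $\tau=2k$. We have $x_0=\frac23$ and $cx=1-\frac x4$, so the two definitions of $\omega_n$ agree. As in~\cite{BD}, put
$$ S(x)=\frac2{\sqrt3}\sin\frac{\pi x}2,\qquad G(x)=\prod_{j\ge0}S(a^jx),\qquad\text{so that}\quad\xi=\frac{G\circ b}{G\circ a}. $$
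The function $\xi$ is $C^1$ on $[0,1]$, with $\xi(0)=0$ and $\xi(1)=1$. We choose
$$ \psi(x)=\log\tan\frac{\pi x}4,\qquad \psi'(x)=\frac\pi{2\sin(\pi x/2)}. $$
Note that $\psi'\ge\pi/2$ on $(0,1]$, and $\psi'\le\pi/\sqrt2$ on $[\frac12,1]$. The next lemma quantifies \cite[Lemma~3]{BD}.

\begin{lemma}\label{lem:xi}
On $(0,1]$ we have $\pi/3\le\xi'/\xi\le\psi'$. Each $V_n$, $n\ge1$, is strictly increasing.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:data-TM}, we get
$$ \frac{\xi'}\xi=\psi'+\frac\pi4\sum_{j\ge1}\Big(-\frac12\Big)^jp_j,\qquad p_j(x)=\cot(\tfrac\pi2a^jbx)+\cot(\tfrac\pi2a^jax). $$
The points $a^jbx$ and $a^jax$ are symmetric about the midpoint of $a^j[0,1]$. This interval is $[\frac12,1]$ for $j=1$, it is $[\frac12,\frac34]$ for $j=2$, and it lies in $[\frac58,\frac34]$ for $j\ge3$. Since $\cot$ is convex and decreasing on $(0,\frac\pi2]$, and $\cot\frac{3\pi}8=\sqrt2-1$, we deduce that $2(\sqrt2-1)\le p_j\le\sqrt2$ for all $j\ge1$. The sum over $j$ therefore lies between $-\frac23$ and $\frac43-\sqrt2<0$, which proves the first claim. Next,
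$$ \frac{V_n'}{V_n}(x)=\sum_{0\le i<n}\Big(-\frac14\Big)^i\frac{\xi'}\xi(c^ix)\ge\frac\pi3-\frac4{15}\cdot\frac\pi{\sqrt2}>0, $$
which proves the second.
\end{proof}

The maps $a$ and $b$ are the inverse branches of the tent map. Using the symmetry $x\mapsto1-x$ and changing variables, we obtain
$$ M_k(n)=(\tfrac123^k)^n\int_0^1(P^n\1)(x)\,\dd x,\qquad Pf=(S^\tau f)\circ a+(S^\tau f)\circ b. $$
The function $g=(G\circ a)^\tau$ is continuous and positive on $[0,1]$, and $P[gf]=g\,Tf$. Hence $P^n\1\asymp T^n\1$.

Theorem~\ref{th:sum} applies with the metric $|x-y|^{\min(1,\tau)}$. Indeed, the orbit of $x_0$ is dense and avoids $0$, and $\|K^n\1\|_\infty^{1/n}\to\xi(0)^\tau=0$. Therefore $\varrho_k$ exists and equals $\frac123^kr(1)$, which proves~(iii).

We turn to (i) and~(ii). We have $(\psi\circ b)'/\psi'=\cos(\pi x/4)\le1$. In~\eqref{eq:Lip} we may take $L_j=\sqrt2\,2^{-j}$ and $D_j=2^{-j}\pi/\sqrt2$ for $j\ge1$. Bounding $\Lip(a^j)$ by $1$ for $j\le4$, we see that $\alpha=5+0.14\tau$ is admissible for $\tau\ge1$. Lemma~\ref{lem:size} now applies. Since $c^nx\to\frac45$, it gives $\theta=\xi(\frac45)^\tau$, where
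$$ \xi(\tfrac45)=\frac{G(2/5)}{G(3/5)}=S(\tfrac25)S(\tfrac45)=\frac{\sqrt5}3. $$
The quantity $5\alpha\theta=(25+1.4k)(5/9)^k$ decreases with $k$, and is less than $0.99$ at $k=6$. Theorem~\ref{th:main} gives~(i), and Lemma~\ref{lem:size} gives~(ii).

\subsection{Divergence for small $k$}

We will use the analytic Fredholm alternative~\cite[Theorem~VII.1.9]{Kato}: for a holomorphic family of compact operators on a connected open set, the number $1$ is an eigenvalue either for all values of the parameter, or only on a discrete set.

Suppose that (iv) fails. Then along some sequence $\tau\to0$, the series $\lambda(z)=\sum\lambda_nz^n$ converges for $|z|<1$. By Theorem~\ref{th:sum}, $\lambda(z)=r(z)$ on $[0,1)$.

Let $D$ be the disc $|x-\frac12|<\frac34$, and $H$ the space of bounded holomorphic functions on $D$. Both $a$ and $b$ map $\overline D$ into $D$, and $\Re(ax)>0$ on $\overline D$. Hence $\xi(x)/x$ is holomorphic and zero-free near $\overline D$. With $\gamma=\xi'(0)>0$, we can write
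$$ \xi(x)=\gamma x\,\e^{\chi(x)-\chi(x/2)},\qquad \chi(x)=\sum_{i\ge0}\log\frac{\xi(2^{-i}x)}{\gamma2^{-i}x}, $$
where $\chi\in H$ is real on $[0,1]$. For $v\in\C$ and $F\in H$, define
$$ \Sigma_vF(x)=\sum_{n\ge0}v^n(\gamma x)^{n\tau}2^{-\tau n(n-1)/2}F(2^{-n}x)\qquad(x\in D,\ \Re x>0), $$
and $R_vF=\e^{\tau(\chi\circ a-\chi)}(\Sigma_vF)\circ a$. Then $R_v$ is an entire family of compact operators on $H$.

\begin{lemma}\label{lem:eig}
If $|z|<1$ and $\lambda(z)\ne0$, then $\lambda(z)$ is an eigenvalue of $R_{z/\lambda(z)}$. As $\tau\to0$ along our sequence, $\lambda(z)\to1+z$ for all $|z|<1$.
\end{lemma}

\begin{proof}
Suppose that $R_vF=\nu F$, with $F$ and $\nu$ non-zero, and let $h=\e^{\tau\chi}\Sigma_vF$. This function extends continuously to $[0,1]$, and $h-vKh=\e^{\tau\chi}F=\nu^{-1}Ah$. Thus $h\neq0$ and
\begin{equation}\label{eq:transfer}
(A+v\nu K)h=\nu h.
\end{equation}
The operator $R_0$ is conjugate to $F\mapsto F\circ a$, so it has the simple eigenvalue $1$, with eigenfunction $\e^{-\tau\chi}$. For small $v>0$, the operator $R_v$ therefore has a real eigenvalue $\nu$ near $1$, with $F>0$ on $[0,1]$. Then $h>0$, so $\nu=r(v\nu)$. This proves the first claim for all small $z>0$, and the Fredholm alternative, applied to $\lambda(z)^{-1}R_{z/\lambda(z)}$, extends it to all $z$. By~\eqref{eq:transfer}, it follows that $|\lambda(z)|\le2$ on the unit disc.

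For $z\in[0,1)$, start at $x_0$ and apply $a$ or $b$ independently at each step, choosing $b$ with probability $z/(1+z)\le\frac12$. Then $(1+z)^{-n}(T_z^n\1)(x_0)$ is the expected product of the values $\xi(y)^\tau$, over the points $y$ at which $b$ is applied in the first $n$ steps. If the current run of letters $b$ has length $\ell$, the current point is at least $2^{-1-\ell}$. Since $\xi(y)\gg y$, the expectation of $|\log\xi|$ at each step is bounded by an absolute constant. Jensen's inequality gives $(1+z)\e^{-O(\tau)}\le r(z)\le1+z$, and Vitali's theorem proves the second claim.
\end{proof}

Fix $v_0$ in a small neighbourhood of $6i$, and put $s=\log v_0/\log2$, with the principal logarithm. The point $z=v_0/(1-v_0)$ lies in the unit disc. By Lemma~\ref{lem:eig}, we have $\lambda(z)\to1/(1-v_0)$ and $v:=z/\lambda(z)\to v_0$. We now determine the limiting behaviour of $R_v$.

For $F\in x^3H$ we have $|F(2^{-n}x)|\ll8^{-n}\|F\|$. So $\Sigma_vF$ tends to $\sum_nv_0^nF(2^{-n}x)$, uniformly for $x\in aD$ and $\|F\|\le1$. For $m\in\{0,1,2\}$, put $\eps=\tau\log2$ and $\zeta=\log(2^{-m}v)+\tau\log(\sqrt2\gamma x)$. By Poisson summation,
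$$ x^{-m}\Sigma_v[x^m]=\sum_{n\ge0}\e^{n\zeta-\eps n^2/2}=\sqrt{\frac{2\pi}\eps}\sum_{\ell\in\Z}\e^{(\zeta+2\pi i\ell)^2/(2\eps)}-\sum_{n\ge1}\e^{-n\zeta-\eps n^2/2}. $$
Here $\zeta$ is close to $\log(6/2^m)+i\pi/2$, and $0<\log\frac32<\log3<\frac\pi2<\log6$. For $m=1,2$, the Gaussian terms tend to $0$, and the right-hand side tends to $1/(1-2^{-m}v_0)$. For $m=0$, the term $\ell=0$ tends to infinity and dominates. It equals $B_\tau x^s(1+o(1))$ uniformly on $aD$, with $B_\tau$ independent of $x$.

Define $\Sigma_v^*$ on $xH$ by $x^m\mapsto x^m/(1-2^{-m}v)$ for $m=1,2$, and by $F\mapsto\sum_nv^nF(2^{-n}x)$ on $x^3H$. It is holomorphic in $v$ for $|v|<8$, $v\ne2,4$. We have shown that the restriction of $R_v$ to $xH$ converges in norm to the compact operator $F\mapsto(\Sigma^*_{v_0}F)\circ a$, and that in $H$,
$$ R_v\1=B_\tau\big((1-x/2)^s+o(1)\big),\qquad|B_\tau|\to\infty. $$

By Lemma~\ref{lem:eig}, there is $F_\tau\in H$ of norm $1$ with
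$$ \lambda(z)F_\tau=F_\tau(0)R_v\1+R_v[F_\tau-F_\tau(0)]. $$
The last term is bounded. Hence $B_\tau F_\tau(0)$ is bounded, and $F_\tau(0)\to0$. By compactness, a subsequence of $F_\tau$ converges in $H$ to a function $F\in xH$ of norm $1$, and for some constant $\beta$,
$$ F=(1-v_0)\big(\beta(1-x/2)^s+(\Sigma^*_{v_0}F)\circ a\big). $$
Evaluating at $0$ gives $\beta=-(\Sigma^*_{v_0}F)(1)$. Thus $1$ is an eigenvalue of the operator
$$ F\mapsto(1-2^s)\big((\Sigma^*_{2^s}F)\circ a-(\Sigma^*_{2^s}F)(1)\,(1-x/2)^s\big) $$
on $xH$, and this holds for all $s$ in a non-empty open set. These operators are compact, and holomorphic in $s$ on the connected set $\{\Re s<3,\ 2^s\ne2,4\}$. But the operator is zero at $s=0$, which contradicts the Fredholm alternative. This proves~(iv). \qed

\section{Proof of Theorem~\ref{th:stern}}

Let $a,b,\xi$ be given by~\eqref{eq:data-stern}, and $\tau=k$. We have $x_0=1/\phi$ and $cx=\frac{1+x}{1+2x}$. Define
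$$ Pf(x)=(1+x)^k\big(f(ax)+f(bx)\big),\qquad g(x)=(\phi+x)^k. $$
As observed in~\cite{BD}, $P[gf]=\phi^kg\,Tf$. Suppose that the pair $(s(n),s(n+1))$ has maximum $m$ and minimum $mx$. Then the pairs of indices $2n$ and $2n+1$ both have maximum $m(1+x)$, and their ratios of minimum to maximum are $ax$ and $bx$, in some order. Therefore
$$ (P^N\1)(1)=\sum_{2^N\le n<2^{N+1}}\max(s(n),s(n+1))^k, $$
which lies between $\widetilde M_k(N)$ and $2\widetilde M_k(N)$.

We choose $\psi=\log\xi$, so that $1/\psi'(x)=p(x):=(x+\phi)(x+\phi^{-1})$. Then
\begin{equation}\label{eq:contr}
\frac{|(\psi\circ a)'|}{\psi'}=\frac{p(x)}{p(x+1)}\le\frac1{\sqrt5},\qquad
\frac{(\psi\circ b)'}{\psi'}=\frac{x^2+\sqrt5x+1}{x^2+\sqrt5x(1+x)+(1+x)^2}\le1.
\end{equation}
The images of $[0,1]$ under the words of length $n$ are Farey intervals of length at most $1/(n+1)$, and they cover $[0,1]$. So the orbit of $x_0$ is dense. Also $\|K^n\1\|_\infty^{1/n}\to\xi(0)^k=\phi^{-k}<1$. Theorem~\ref{th:sum} therefore applies with the metric $|\psi(x)-\psi(y)|$. It shows that $\sigma_k$ exists and equals $\phi^kr(1)$, which proves~(iii).

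By~\eqref{eq:contr}, the sum $V_n'/V_n=\sum_{i<n}(\psi\circ c^i)'$ has alternating terms of strictly decreasing size, the first being positive. Hence $V_n$ is strictly increasing. In~\eqref{eq:Lip} we may take $L_j=5^{-j/2}$ and $D_j=5^{-j/2}\log\phi$. Bounding $\Lip(a^j)$ by $1$ for $j\le3$, we see that $\alpha=4+0.035k$ is admissible for $k\ge3$. Lemma~\ref{lem:size} applies, and since $c^nx\to1/\sqrt2$, it gives
$$ \theta=\xi(1/\sqrt2)^k=\Big(\frac{1+\sqrt2}{\phi^2}\Big)^k. $$
The quantity $5\alpha\theta$ decreases with $k$, and is less than $0.99$ at $k=41$. Theorem~\ref{th:main} gives~(i), and Lemma~\ref{lem:size} gives~(ii) with $\omega_n=V_n(x_0)$.

It remains to identify the constants. We have
$$ \xi(x)=\frac{(1+2x)(\phi+cx)}{\phi^2(\phi+x)}. $$
By telescoping, $\phi^{2n}V_n(x_0)$ is a fixed linear combination of the entries of the $n$-th power of $\left(\begin{smallmatrix}1&1\\2&1\end{smallmatrix}\right)$. This matrix has characteristic polynomial $t^2-2t-1$, which gives the stated recurrence for $\omega_n$.

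Finally, the coordinate $u(x)=(\phi x-1)/(x+\phi)$ satisfies $u\circ a=-\phi^{-2}u$, $\xi=(2+u)/\sqrt5$ and $u(bx_0)=-\frac12\phi^{-2}$. Inserting this in
$$ \lambda_2=\kappa(x_0)\sum_{j\ge0}\big(\kappa(a^jbx_0)-\kappa(x_0)\big) $$
gives the formula displayed after Theorem~\ref{th:stern}. \qed

\end{document}
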